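\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\re}{{\rm e}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\const}{{\rm const}}
\newcommand{\ou}{{\rm out}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\large\bf Stability of a heteroclinic network from Boussinesq convection:\\
a sharp criterion for the nonlinear flow}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the three-cycle heteroclinic network in $\R^6$ whose stability was studied by Podvigina, Castro and Labouriau. For generic vector fields carrying this network we give necessary and sufficient conditions for fragmentary and for essential asymptotic stability of the network and of each cycle. The conditions are proved for the flow, with no truncation of the return maps. They allow two nodes to be transversely unstable, as they always are in the convection equations. A quadratic coupling produces a new stability threshold, and on open sets of parameters it reverses the prediction obtained from linear global maps. Almost every trajectory attracted to the network is attracted to one distinguished cycle.
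\end{abstract}

\section{Introduction}

This article determines when a heteroclinic network found in a convection problem by Castro, Labouriau and Podvigina \cite{clp} attracts a set of positive measure, and when it attracts most nearby points. The network consists of three cycles, $\cC_{123}$, $\cC_{143}$ and $\cC_{145}$.

Stability criteria in terms of eigenvalues are known for cycles of type A and for simple cycles in $\R^4$ \cite{km1,km2}, for cycles of type Z \cite{op12}, and for quasi-simple cycles \cite{gc}. Later work treats cycles whose invariant subspaces vary in dimension \cite{cr}, and gives sufficient conditions for asymptotic stability of networks that contain the unstable manifolds of their nodes \cite{pcl2}. The convection network belongs to none of these classes.

The closest work is that of Podvigina, Castro and Labouriau \cite{pcl}. They replace the global maps by generic linear maps and assume that all nodes are transversely stable. They find that the network is fragmentarily asymptotically stable precisely when one of $\cC_{123}$, $\cC_{143}$ is, and that the condition for this is
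\begin{equation}\label{old}
\beta_2>0,\qquad \beta_1+\beta_2>1,
\end{equation}
where $\beta_1,\beta_2$ are explicit functions of the eigenvalues \cite[Theorems 4.1, 4.2, 4.10]{pcl}. Their Theorem 4.18 concerns essential asymptotic stability.

Both assumptions matter. Transverse stability fails at two nodes whenever the convection equations possess the network (Proposition~\ref{unst}). Also, these equations contain a term $y_1x_2^2$ in $\dot y_3$. Near the equilibrium on the $y_1$-axis this term prevents $y_3$ from decaying faster than $x_2^2$, an effect that linear maps cannot reproduce.

Our main result, Theorem~\ref{main}, takes both facts into account. Generically, the network attracts a set of positive measure if and only if an explicit number $\mu$ exceeds $1$. In one region of parameters the inequality $\mu>1$ is \eqref{old}, which is thereby justified for the flow. In the complementary region \eqref{old} is neither necessary nor sufficient. We also obtain the exact conditions for essential asymptotic stability. The proof has three steps:
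\begin{itemize}
\item[(a)] expand the return map in logarithmic coordinates, with Lipschitz control of the remainders;
\item[(b)] analyse the map of an interval that governs the dynamics when no leading terms cancel;
\item[(c)] show that the trajectories kept near the network by repeated cancellations form a null set.
\end{itemize}
Logarithmic coordinates are standard \cite{km2,op12}, and projective maps are used in \cite{pr}. The reduction to a piecewise monomial map, and the need to estimate the sets where cancellation occurs, come from \cite{pcl}. In step (c) we have to deal with all nonlinear terms and with arbitrary switching between the cycles.

Section~\ref{back} recalls the definitions and Section~\ref{maps} carries out step (b). Section~\ref{net} contains the main theorem and examples. It also treats the polynomial normal form itself, which is not generic and has a different threshold. Step (c) is in the Appendix.

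\section{Background}\label{back}

Let $X$ be a compact invariant set of a flow, $\cN_r(X)$ its $r$-neighbourhood and $\ell$ the Lebesgue measure. A trajectory is \emph{attracted} to $X$ if its distance to $X$ tends to zero. The set $\cB_\delta(X)$ consists of the points whose forward trajectories lie in $\cN_\delta(X)$ and are attracted to $X$.

\begin{definition}[\cite{mel,op12,pcl}]
The set $X$ is \emph{fragmentarily asymptotically stable} (f.a.s.) if $\ell(\cB_\delta(X))>0$ for all $\delta>0$, and \emph{completely unstable} (c.u.) otherwise. It is \emph{essentially asymptotically stable} (e.a.s.) if
$$
\lim_{\delta\to0}\ \limsup_{r\to0}\ \frac{\ell(\cN_r(X)\setminus\cB_\delta(X))}{\ell(\cN_r(X))}=0 .
$$
\end{definition}

We use Sternberg's theorem \cite{st}: a $C^\infty$ vector field is $C^\infty$-conjugate to its linear part near a hyperbolic equilibrium, provided that no eigenvalue is a combination $\sum n_i\lambda_i$ of the eigenvalues with integers $n_i\ge0$ and $\sum n_i\ge2$.

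We write $u_+=\max\{u,0\}$ and $1/0=\infty$. Closeness in $[0,\infty]$ refers to a metric making this interval compact.

\section{Stability results for a map of an interval}\label{maps}

Given $a,b,m>0$ and $k\in\R$, put
$$
\beta_1=mb,\qquad \beta_2=a+kb,\qquad \alpha=1+2k,\qquad h=b/2-a .
$$
Note that $h+\beta_2=\alpha b/2$. We assume $\beta_2\ne0$ and define
\begin{equation}\label{AG}
A(s)=\begin{cases}\alpha(s+a),&s\le h,\\ s+\beta_2,&s\ge h,\end{cases}
\qquad
G(s)=\frac{\beta_1}{(\max\{s,h\}+\beta_2)_+}.
\end{equation}
The map $G:[0,\infty]\to[0,\infty]$ is continuous and non-increasing. It is constant on $[0,\tilde h]$, where $\tilde h=\max\{0,h,-\beta_2\}$. Moreover, $A(s)$ has the sign of $\max\{s,h\}+\beta_2$.

\begin{definition}\label{defmu}
The parameters are in the \emph{quadratic regime} if $\alpha>0$ and $\min\{1,2m/\alpha\}<h$, and in the \emph{linear regime} otherwise. We set
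$$
\mu=\begin{cases}
\min\{\alpha,2m\}+a\alpha&\text{in the quadratic regime,}\\
\min\{1,\beta_1\}+\beta_2&\text{in the linear regime.}
\end{cases}
$$
\end{definition}

\begin{lemma}\label{growth}
Let $\hat G=\min\{1,G\}$ act on $[0,1]$.
\begin{itemize}
\item[(i)] In the quadratic regime, and also whenever $\beta_2>0$, we have $A>0$ on $[0,1]$, and the iterates of $\hat G$ converge uniformly to a fixed point $s_0$. The numbers $A(s_0)-1$ and $\mu-1$ have the same sign.
\item[(ii)] In the linear regime with $\beta_2<0$ we have $\mu<1$ and $\max_{[0,1]}A<1$.
\end{itemize}
\end{lemma}

\proof
(i) Positivity holds because $h+\beta_2>0$ or $\beta_2>0$. In the quadratic regime $\hat G(0)=\min\{1,2m/\alpha\}<h$. Hence $\hat G^2\equiv\hat G(0)=s_0$ and $A(s_0)=\mu$.

In the linear regime with $\beta_2>0$, the map $\hat G$ is a contraction of $[\hat G(1),1]$ in the coordinate $\ln s$. Its fixed point satisfies $s_0\ge h$, since otherwise $\alpha>0$ and $\hat G(0)=s_0<h$. If $\beta_1\ge1+\beta_2$, then $s_0=1$ and $A(s_0)=\mu$. Otherwise $A(s_0)=s_0+\beta_2$ is the positive root of $z^2-\beta_2z-\beta_1$. Then both $A(s_0)-1$ and $\mu-1$ have the sign of $\beta_1+\beta_2-1$.

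(ii) Clearly $\mu<1$. If $\alpha\le0$, then $A\le(1+\beta_2)_+$ on $[0,1]$. If $\alpha>0$, then $h\le1$ and $A$ is increasing, so $A\le A(1)=1+\beta_2$.
\qed

\begin{lemma}\label{orbits}
Suppose $G(0)\ne h$. Then $G$ has an asymptotically stable orbit of period one or two, which attracts every point of $[0,\infty]$ with at most one exception. The exception occurs only for $\beta_2<0$, and is a repelling fixed point $s_*$ with $0<A(s_*)<G(s_*)$.
\end{lemma}

\proof
On $(\tilde h,\infty)$ we have $|{\rm d}\ln G/{\rm d}\ln s|=s/(s+\beta_2)$. If $\beta_2>0$, then $G$ is a contraction of the compact interval $G^2([0,\infty])\subset(0,\infty)$.

Let $\beta_2<0$. If $G(0)<\tilde h$, then $G^2$ is constant. Otherwise $G(0)>\tilde h$, and there is a fixed point $s_*>\tilde h$, with $A(s_*)=s_*+\beta_2$. By expansion, $G^2(0)=G^2(\tilde h)<\tilde h$, and every orbit other than $s_*$ reaches $[0,\tilde h]$. It then lands on the cycle $\{G(0),G^2(0)\}$, near which $G^2$ is locally constant.
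\qed

\section{The network from the convection problem}\label{net}

\subsection{Description}

The normal form studied in \cite{clp,pcl} is
\begin{equation}\label{nf}
\begin{split}
\dot x_1={}&x_1\big[\lambda_1+A_1x_1^2+A_2(x_2^2+x_3^2)+A_3x_2^2x_3^2\\
&\qquad+C_1y_1^2+C_2(y_2^2+y_3^2)+C_3y_2y_3\big],\\
\dot y_1={}&y_1\big[\lambda_2+B_1y_1^2+B_2(y_2^2+y_3^2)+B_3y_2^2y_3^2\\
&\qquad+C_4x_1^2+C_5(x_2^2+x_3^2)\big]+C_6(y_2x_3^2+y_3x_2^2),
\end{split}
\end{equation}
together with the cyclic permutations of these equations. Let $\Gamma$ be generated by the simultaneous permutations of the indices of $x$ and $y$, the changes of sign of two of the $x_i$, and $-I$. Write
$$v=(x_2,x_3),\qquad x_\pm=x_2\pm x_3,\qquad y_\pm=y_2\pm y_3 .$$
We consider all $C^\infty$ vector fields that, like \eqref{nf}, are $\Gamma$-equivariant and leave invariant the subspaces
\begin{equation}\label{sub}
\{y=0\},\qquad \{v=0,\ y_1=0\},\qquad \{v=0,\ y_+=0\}.
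\end{equation}
The subspaces $\{v=0\}$ and $\{v=0,\ y_-=0\}$ are invariant by symmetry.

We assume that there are five equilibria with the following real non-radial eigenvalues, labelled as in \cite{pcl}.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
\xi_1=(x,0,0;0,0,0)& v:\lambda_{12},\quad y_1:\lambda_{14},\quad y_+:\lambda_{15},\quad y_-:\lambda_{16}\\
\xi_2=(0,0,0;0,y,y)& x_1:\lambda_{21},\quad v:\lambda_{22},\quad y_1:\lambda_{24},\quad y_-:\lambda_{26}\\
\xi_3=(0,0,0;y,0,0)& x_1:\lambda_{31},\quad v:\lambda_{32},\quad (y_2,y_3):\lambda_{35}\\
\xi_4=(0,0,0;0,y,-y)& x_1:\lambda_{41},\quad v:\lambda_{42},\quad y_1:\lambda_{44},\quad y_+:\lambda_{45}\\
\xi_5=(0,x,x;0,0,0)& x_1:\lambda_{51},\quad x_-:\lambda_{53},\quad (y_1,y_+):\lambda_{54}>\lambda_{55},\quad y_-:\lambda_{56}
\end{array}
$$
The eigenvalues $\lambda_{15},\lambda_{16},\lambda_{26},\lambda_{31},\lambda_{42},\lambda_{45},\lambda_{53}$ are positive. \emph{The signs of $\lambda_{22}$ and $\lambda_{54}$ are arbitrary.} All others, including the radial ones, are negative.

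We assume saddle--sink connections $\kappa_{pq}$ from $\xi_p$ to $\Gamma\xi_q$ in the following planes: $\kappa_{31}$ in $(x_1,y_1)$, $\kappa_{12}$ in $(x_1,y_+)$, $\kappa_{14}$ in $(x_1,y_-)$, $\kappa_{23}$ and $\kappa_{43}$ in $(y_2,y_3)$, $\kappa_{45}$ in $(x_+,y_-)$, and $\kappa_{51}$ in $(x_2,x_3)$. The network $\Sigma$ is the $\Gamma$-orbit of these nodes and connections. Its cycles $\cC_{123}$, $\cC_{143}$, $\cC_{145}$ are also understood as group orbits.

The results on $\Sigma$ in \cite{pcl} assume in addition that $\lambda_{22}<0$ and $\lambda_{54}<0$.

\begin{proposition}\label{unst}
If \eqref{nf} has the connections above, then $\lambda_{22}>0$ and $\lambda_{54}>0$.
\end{proposition}

\proof
At both $\xi_2$ and $\xi_4$ we have $y^2=-\lambda_2/(B_1+B_2)$. Hence $\lambda_{22}=\lambda_1+(C_1+C_2)y^2=\lambda_{42}>0$.

Radial stability and $\lambda_{12}<0$ give $\lambda_1,\lambda_2>0$ and $A_2<A_1<0$. The values $X_1=-\lambda_1/A_1$ and $X_5=-\lambda_1/(A_1+A_2)$ of $x^2$ at $\xi_1$ and $\xi_5$ therefore satisfy $0<2X_5<X_1$. The $y$-block of the Jacobian at $\xi_5$ is symmetric. Its diagonal entry $\lambda_2+2C_5X_5$ lies between $\lambda_2$ and $\lambda_2+C_5X_1=(\lambda_{15}+\lambda_{16})/2$, and so is positive.
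\qed

\subsection{Stability of the cycles and of the network}

Let $j=2$ if $\lambda_{15}>\lambda_{16}$, and $j=4$ if $\lambda_{16}>\lambda_{15}$. We call $\cC=\cC_{1j3}$ the \emph{selected cycle}. Put
$$
e_1=\max\{\lambda_{15},\lambda_{16}\},\quad e_2=\lambda_{26},\quad e_4=\lambda_{45},\quad
\theta=\frac{|\lambda_{15}-\lambda_{16}|}{e_1},\quad \tau=-\lambda_{12},
$$
and apply Section~\ref{maps} with
$$
a=-\frac{\lambda_{32}}{\lambda_{31}},\qquad b=-\frac{\lambda_{35}}{\lambda_{31}},\qquad
m=-\frac{\theta\lambda_{j1}}{e_j},\qquad k=\frac{\tau}{e_1}-\frac{\theta\lambda_{j2}}{e_j}.
$$
Then $\beta_1,\beta_2$ are the exponents of \cite{pcl}. Throughout, the index $i$ of a node is $2$ or $4$. We also need
$$
\sigma_i(\nu)=\frac{-\lambda_{i1}}{(\nu-\lambda_{i2})_+},\qquad
\nu_3=\frac{e_j(e_1+\tau)}{\theta e_1},\qquad
\nu_5=e_j\max\Big\{\frac12,\frac{\tau}{\theta e_1}\Big\}.
$$

\begin{theorem}\label{main}
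Let the vector field satisfy the generic conditions (G1)--(G3) below, and let $\mu$ be as in Definition~\ref{defmu}.
\begin{itemize}
\item[(i)] Almost every trajectory attracted to $\Sigma$ is attracted to $\cC$. The other two cycles are c.u.
\item[(ii)] If $\mu>1$, then $\cC$ and $\Sigma$ are f.a.s. If $\mu<1$, then the set of all points attracted to $\Sigma$ has measure zero, so $\cC$ and $\Sigma$ are c.u.
\item[(iii)] $\cC$ is e.a.s. if and only if $\mu>1$ and $\lambda_{j2}<e_j$.
\item[(iv)] $\Sigma$ is e.a.s. if and only if
$$
\mu>1,\qquad \lambda_{22}<\lambda_{26},\qquad \lambda_{42}<\lambda_{45},\qquad
\lambda_{54}<\lambda_{53},\qquad \lambda_{j2}<\nu_5 .
$$
\end{itemize}
\end{theorem}

\begin{remark}
In the linear regime, $\mu>1$ is equivalent to \eqref{old}. Even there, (iv) differs from \cite[Theorem 4.18]{pcl}: the entry $1/2$ in $\nu_5$ comes from a quadratic term along $\kappa_{1j}$.
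\end{remark}

The first two generic conditions concern the eigenvalues.
\begin{itemize}
\item[(G1)] At each node, the radial eigenvalue and those in the table are linearly independent over $\mathbb Q$.
\item[(G2)] The numbers $\beta_2$, $A(1)$, $\mu-1$ and $\nu_5-\lambda_{j2}$ are non-zero. The numbers
\begin{equation}\label{three}
\lambda_{41}t_4,\qquad \lambda_{14}t_1+\lambda_{44}t_4,\qquad (\lambda_{15}-\lambda_{16})t_1+\lambda_{45}t_4
\end{equation}
are distinct for $t_1=\min\{b,2+2a\}/\lambda_{16}$ and $t_4=(1+a+\tau t_1)/\lambda_{42}$. The closure of the union of the forward $G$-orbits of
\begin{equation}\label{special}
0,\quad\infty,\quad G(1),\quad \sigma_i(0),\quad\sigma_i(e_i)\ \ (i=2,4),\quad \sigma_j(\nu_3),\quad\sigma_j(\nu_5)
\end{equation}
contains none of $1$, $h$, $s_*$.
\end{itemize}
These conditions exclude only a countable union of hypersurfaces in the space of eigenvalues. To see this for the last one, multiply $\lambda_{21}$ and $\lambda_{41}$ by a parameter. Each point of the orbits is then, piecewise, either $\infty$ or a rational function of the parameter that vanishes at zero. By contrast, $1$ and $h\neq0$ are constant, and the roots of $s^2+\beta_2s=\beta_1$ are not rational in the parameter. By Lemma~\ref{orbits}, taking the closure adds at most such a root. Note that (G1) implies $h\ne0,1$ and $\theta e_1\ne2\tau$.

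By (G1) the flow is smoothly linearisable at each node. Averaging over the isotropy group makes the chart equivariant. We may also suppose that it preserves those subspaces \eqref{sub} that contain the node. Indeed, in the chart such a subspace becomes a graph $u=g(u')$ over a span of eigenvectors. Invariance says that $u-g(u')$ obeys the same linear equation as $u$, so it can replace $u$. We do this first for $\{y=0\}$, and then for the hyperplanes of $\{v=0\}$, taking $g$ independent of $v$.

We keep the names of the coordinates. After rescaling, each cross-section is defined by setting the coordinate along the connection equal to $\pm1$.

The global maps along $\kappa_{31}$, $\kappa_{1i}$ and $\kappa_{i3}$ commute with $v\mapsto-v$, so they multiply $v$ by an invertible matrix with smooth entries. Along $\kappa_{i3}$ the matrix is diagonal on the connection, by symmetry. Since $\{v=0,\,y_\pm=0\}$ are invariant, the map along $\kappa_{31}$ has the form
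$$y_\pm\mapsto L_\pm y_\pm+F_\pm(v),$$
where $F_\pm$ are quadratic forms and all coefficients are smooth functions. From now on $L_\pm\ne0$ and $F_\pm$ denote the values on the connection.

Along $\kappa_{1i}$, let $y_w$ be the one of $y_\pm$ that is non-zero on the connection, and let $y_l$ be the other. Let $\lambda_w,\lambda_l$ be their eigenvalues at $\xi_1$. For the same reason as above, the global map sends $y_l$ to a non-vanishing smooth multiple of $y_l+q_i(v)$. Here $q_i$ is a quadratic form whose coefficients are smooth and independent of $y_l$.

Call a direction in the $v$-plane at $\xi_3$ \emph{marked} if it is a coordinate axis, or if the linear parts of the global maps carry it to an axis along $\kappa_{31}\kappa_{1i}$, or to a diagonal along $\kappa_{31}\kappa_{14}$. The last condition is imposed on all symmetric copies of the connections.
\begin{itemize}
\item[(G3)]
\begin{itemize}
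\item[(a)] The linear parts along $\kappa_{1i}$ and along $\kappa_{31}\kappa_{1i}$ send no axis of the $v$-plane to an axis or a diagonal.
\item[(b)] The zeros of $F_+$ and $F_-$ on the unit circle are simple, distinct and unmarked. In marked directions $|F_+/L_+|\ne|F_-/L_-|$.
\item[(c)] On the connection, $q_i$ does not vanish on the axes.
\item[(d)] In eigencoordinates, the linear parts along $\kappa_{45}$ on $(x_1,x_-,y_1,y_+)$, and along $\kappa_{51}$ on $y$, have no vanishing minors.
\end{itemize}
\end{itemize}
These are finitely many inequalities, and all are compatible with the symmetry. The matrices along $\kappa_{31}$ and $\kappa_{12}$ are diagonal in $(x_+,x_-)$, and that along $\kappa_{14}$ is a multiple of a rotation. The form $F_+$ is a combination of $x_+^2$ and $x_-^2$, the form $F_-$ is a multiple of $x_+x_-$, and $q_i$ may contain $x_+x_-$. The matrices in (d) are unconstrained. The eigenvalues can be varied by perturbations supported near the nodes, and these coefficients by perturbations supported near interior points of the connections. Hence (G1)--(G3) can be achieved by an arbitrarily small perturbation within our class.

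\subsection{The return map}\label{ret}

We consider trajectories that stay in $\cN_\delta(\Sigma)$, and discard the null set of those lying on stable manifolds. The notation $o(\cdot)$ refers to $\delta\to0$. The constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, do not depend on $\delta$.

After $\kappa_{51}$ a trajectory reaches $\xi_1$ with $v$ close to an axis. By (G3a) it cannot then leave $\xi_4$ along $\kappa_{45}$. It is therefore a succession of \emph{short turns} $\xi_3\xi_1\xi_i\xi_3$ and \emph{long turns} $\xi_3\xi_1\xi_4\xi_5\xi_1\xi_i\xi_3$.

Using $\Gamma$, we let every turn begin on the section $H=\{y_3=\pm1\}$ near $\xi_3$, and call its initial point a \emph{return}. Primes refer to the next return. The incoming connection has $y_2=0$ in the chart, since $y_+/y_-$ is constant along it and tends to $-1$. Let $\zeta$ consist of $y_2$ and the radial coordinate on $H$, measured from the connection.

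The map along $\kappa_{i3}$ takes $v^\ou$ to $(x_1',x_3')$. By symmetry it gives $x_2'=f_1x_1^\ou+f_2x_1'x_3'$, where $f_1\neq0$ and $f_2$ are smooth functions on $H$. We replace $x_2$ by $x_2-f_2x_1x_3$ as a coordinate on $H$. Discarding another null set, we define
$$
Q=-\ln|x_1|,\qquad R=-\ln|x_2|,\qquad S=-\ln|x_3|,
$$
$$
(x_2,x_3)=\re^{-P}(\cos\varphi,\sin\varphi),\qquad (x_1,x_3)=\re^{-N}(\cos\psi,\sin\psi),
$$
$$
s=P/Q,\qquad \sigma=R/N,\qquad U=P+aQ,\qquad Y=\min\{bQ,2U\}.
$$
Thus $P=\min\{R,S\}+O(1)$, $N=\min\{Q,S\}+O(1)$ and $2U-bQ=2(P-hQ)$.

To each turn we attach a \emph{symbol} from a finite alphabet that does not depend on $\delta$. It records the connections followed, the signs of the quantities whose logarithms we take, the nearest marked direction or zero of $F_\pm$, and the outcome of every case distinction made below. For two trajectories with the same symbols, $\Delta$ denotes the difference of a quantity, and
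$$
D=|\Delta Q|+|\Delta R|+|\Delta S|+|\ln\delta|\,|\Delta\zeta| .
$$
The letter $\eps$ stands for any term such that
$$
\eps=o(1),\qquad \Delta\eps=o\Big(D+\sum|\Delta t|\Big).
$$
The sum is over the flight times near nodes that have been introduced at the stage of the turn where the term occurs.

\begin{lemma}\label{turn}
On arrival at $\xi_1$,
\begin{equation}\label{ypm}
y_\pm=(L_\pm+\eps)\re^{-bQ}+(F_\pm(\varphi)+\eps)\re^{-2U},
\end{equation}
where signs have been absorbed into $L_\pm$. Suppose that the turn is short, with flight times $t$ near $\xi_1$ and $T$ near $\xi_i$. Put
$$V=U+\tau t,\qquad \hat y_w=y_w,\qquad \hat y_l=y_l+\re^{-\lambda_lt}q_i(v^\ou),$$
where $v^\ou$ is taken at the exit from $\xi_1$. Then $|v^\ou|\asymp\re^{-V}$, the $\hat y_\pm$ also satisfy \eqref{ypm}, and
\begin{equation}\label{times}
\lambda_wt=-\ln|\hat y_w|,\qquad \lambda_lt+e_iT=-\ln|\hat y_l|+\const+\eps,
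\end{equation}
\begin{equation}\label{next}
\begin{aligned}
N'&=V-\lambda_{i2}T+n(\varphi)+\eps,&\qquad \psi'&=M(\varphi)+\eps,\\
R'&=-\lambda_{i1}T+\const+\eps,& |\ln\delta|\,\zeta'&=\eps .
\end{aligned}
\end{equation}
Here $n$ is smooth, and $M$ is the diffeomorphism of the circle induced by the linear parts of the global maps.
\end{lemma}

\proof
The coordinates on $H$ are terms $\eps$; for $\zeta$ this is due to the weight $|\ln\delta|$ in $D$. The change of $x_2$ multiplies $v$ by $I+\eps$. Each flight time is at least $c|\ln\delta|$. Hence, at the exit from a node, every stable coordinate is $O(\delta^c)$ and has difference $O(\delta^c)(D+\sum|\Delta t|)$.

The flight time near $\xi_3$ is $Q/\lambda_{31}$. During it $v$ is multiplied by $\re^{-aQ}$ and $y_\pm$ by $\re^{-bQ}$, which gives \eqref{ypm}. The correction in $\hat y_l$ is $\eps\,\re^{-2U}$, with $\eps$ involving $t$ but not $T$.

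On arrival at $\xi_i$ we have $|y_l|=\re^{-e_iT}$. The coordinate $y_l^\ou$ at $\xi_1$ is a smooth function of this value and of the stable exit coordinates, so it is a term $\eps$. This gives \eqref{times}.

Finally, the local maps multiply $v$ by scalars, and the global maps multiply it by constant matrices plus $\eps$. At the exit from $\xi_i$ we have $|x_1^\ou|=\re^{\lambda_{i1}T}$ and $v=O(\delta)$, so all exit coordinates obey the bounds stated for the stable ones. This gives \eqref{next}.
\qed

\medskip
Formulas \eqref{times} and \eqref{next} also describe the last part $\xi_1\xi_i\xi_3$ of a long turn, with $U=0$ and $\varphi$ an axis.

We measure cancellation in \eqref{ypm} by $d=\max_\pm(-\ln|\hat y_\pm|)-Y\ge-C$. If $d$ is at most a small multiple of $Y$, the trajectory leaves $\xi_1$ in the faster direction, so $i=j$. For a short turn, $t=Y/e_1$ and $T=\theta Y/e_j$ up to $O(1+|d|)$, and therefore
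\begin{equation}\label{trop}
N'=A(s)Q+O(1+|d|),\qquad R'=mY+O(1+|d|).
\end{equation}
Since $A(s)Q/Y=(\max\{s,h\}+\beta_2)/b$, the ratio $\sigma'$ is then close to $G(s)$. The computation can also be read forwards. If a point of $H$ near the connection has $|y_\pm|\asymp\re^{-Y}$ and $A(s)\ge c$, then it does make a short turn through $\xi_j$, and all its exit coordinates are $O(\re^{-cQ})$.

By (G2) and Lemma~\ref{orbits}, the orbits of the points \eqref{special} have a compact neighbourhood $\cS\subset[0,\infty]$ with
$$
G(\cS)\subset{\rm int}\,\cS,\qquad 1,h,s_*\notin\cS .
$$

\begin{definition}
A return has \emph{type 1} if $|R-S|\le\sqrt P$, and \emph{type 2} if $|P-hQ|\le\sqrt Q$. It is \emph{critical} if it has one of these types. It is \emph{balanced} if $|Q-S|\le\sqrt N$. It is \emph{simple} if it is balanced or $\sigma\in\cS$, and \emph{trapped} if both hold.
\end{definition}

\begin{lemma}\label{types}
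For small $\delta$ the following hold.
\begin{itemize}
\item[(i)] After a non-critical return, the turn is short, $d=O(1)$, the next return is balanced, and $\sigma'$ is $o(1)$-close to $G(s)$.
\item[(ii)] If the next return is unbalanced, then the turn is short and $\varphi$ is $o(1)$-close to a marked direction that is not an axis. In particular $R-S=O(1)$.
\item[(iii)] A trapped return is non-critical, and the next return is trapped.
\item[(iv)] At a simple return of type 1, either the return is balanced and $s=1+o(1)$, or $\sigma\in\cS$, $Q<S$ and $s=\sigma(1+o(1))\ge1-o(1)$. Such a return does not have type 2. The return following a simple one is simple.
\end{itemize}
\end{lemma}

\proof
(i) Here $\varphi$ differs from an axis by $\eps$, and one term of \eqref{ypm} dominates. Apply (G3a), (G3b) and \eqref{trop}.

(ii) Here $\psi'$ is $o(1)$-close to an axis. Apply \eqref{next} and (G3a).

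(iii) At a balanced return $s=\min\{1,\sigma\}+o(1)$. Since $1,h\notin\cS$ and $h\ne1$, a trapped return is non-critical. Now use (i) and $G(\cS\cup\{1\})\subset{\rm int}\,\cS$.

(iv) If the return has type 1 and $Q\ge S$, then $\sigma=1+o(1)\notin\cS$. This gives the alternative, and in both cases $s$ is bounded away from $h$. If a simple return is followed by an unbalanced one, then (ii) and (G3b) give $d=O(1)$. Hence $\sigma'\in\cS$.
\qed

\begin{proposition}\label{null}
For small $\delta$, almost every trajectory that stays in $\cN_\delta(\Sigma)$ has a trapped return.
\end{proposition}

The proof is in the Appendix.

\subsection{Proof of Theorem~\ref{main}}

(i) By Proposition~\ref{null} and Lemma~\ref{types}, almost every trajectory attracted to $\Sigma$ eventually has only trapped returns. From then on it makes only short turns through $\xi_j$. It is thus attracted to $\cC$, and to neither of the other cycles.

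(ii) Along trapped returns, \eqref{trop} gives
\begin{equation}\label{rec}
s'=\hat G(s)+o(1),\qquad Q'/Q=A(s)+o(1).
\end{equation}
If $\mu<1$, Lemma~\ref{growth} shows that $Q'/Q$ is eventually less than $1$. This is incompatible with $Q\to\infty$, so the attracted points form a null set.

If $\mu>1$, then case (i) of Lemma~\ref{growth} applies. Take a trapped point of $H$ close enough to the connection. It makes a turn along $\cC$, since $A\ge c$, and returns trapped. After a bounded number of turns $s$ remains near $s_0$, where $A>1$. By induction, $Q$ is at least $c\rho^n$ times its initial value after $n$ turns, for some $\rho>1$. Thus, for every $\delta>0$,
\begin{equation}\label{basin}
\text{all trapped points close enough to $\Sigma$ belong to }\cB_\delta(\Sigma).
\end{equation}
Those on the component of $H$ that meets $\kappa_{j3}$ belong to $\cB_\delta(\cC)$. This set has non-empty interior, which proves (ii).

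(iii), (iv) We may assume $\mu>1$. Let $X$ be $\cC$ or $\Sigma$. Small balls about the nodes contain an arbitrarily small proportion of $\cN_r(X)$. The rest consists of tubes about the connections, which the flow carries to the incoming sections with bounded distortion. It is therefore enough to find the density of $\cB_\delta(X)$ on each incoming section.

Fix $\gamma>0$. Among the points within distance $r$ of the connection, keep those whose coordinates all exceed $\gamma r$ in modulus. Except on $\kappa_{45}$ and $\kappa_{51}$, require also that $v$ be $\gamma$-away from the finitely many directions that are zeros of $F_\pm$ or are carried to an axis or a diagonal before the next return. The proportion of points removed is $O(\gamma)$. We follow the others as $r\to0$.

On $\kappa_{i3}$ we have $s=1+o(1)$ and $d=O(1)$. The next return is balanced and $\sigma'$ is close to $G(1)$, so it is trapped.

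On the other connections we compute $\nu=\lim V/T$, where $|v|\asymp\re^{-V}$ and $|y_l|=\re^{-e_iT}$ on arrival at $\xi_i$.
\begin{itemize}
\item On $\kappa_{1i}$ we have $\nu=e_i$.
\item On $\kappa_{31}$ we have $|v|\asymp|y_\pm|\asymp r$. Hence $i=j$ and $\nu=\nu_3>e_j$.
\item On $\kappa_{51}$ we have $|v|\asymp1$ and $|y_+|\asymp|y_-|$. Hence $i=j$ and $V=\tau t$. By (G3c), the two terms of $y_l^\ou+q_j(v^\ou)$ have orders $\re^{-\theta e_1t}$ and $\re^{-2\tau t}$. These are different, so $\nu=\nu_5$.
\item On $\kappa_{45}$, if $\lambda_{54}>\lambda_{53}$, the points leave $\Sigma$ along the eigendirection of $\lambda_{54}$. If $\lambda_{54}<\lambda_{53}$, they follow $\kappa_{51}$. By (G1), one of the three $y$-eigencoordinates dominates at the exit from $\xi_5$. By (G3d), $|y_+|\asymp|y_-|$ at $\xi_1$, and again $\nu=\nu_5$.
\end{itemize}

If $\nu>\lambda_{i2}$, the trajectory follows $\kappa_{i3}$. Its return is balanced, with $\sigma'=\sigma_i(\nu)+o(1)\in\cS$, and \eqref{basin} applies. Since $\gamma$ is arbitrary, the density of the basin is $1$.

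If $\nu<\lambda_{i2}$, then $v$ reaches size one while $y_l$ is still small, in a direction bounded away from the diagonals. The trajectory leaves $\cN_\delta(\Sigma)$ when $\delta$ is small compared with $\gamma$. So the upper density of the basin tends to $0$ with $\delta$.

Requiring density $1$ on $\kappa_{31},\kappa_{1j},\kappa_{j3}$ gives (iii). Requiring it on all seven connections gives (iv).
\qed

\subsection{Examples and the polynomial normal form}

In \eqref{nf} take $\lambda_1>0$, $\lambda_2=200$, $A_1=-\lambda_1$, $B_1=-200$, $B_2=-600$ and $A_3=B_3=C_3=0$. The remaining coefficients allow us to prescribe $\lambda_{12},\lambda_{15},\lambda_{16},\lambda_{31},\lambda_{32}$, and to make $\lambda_{14}$ and $\lambda_{56}$ negative. Then $\lambda_{51}<0$, $\lambda_{55}\le\lambda_{56}$, and
$$
\lambda_{35}=-400,\qquad \lambda_{26}=\lambda_{45}=200,\qquad \lambda_{24}=\lambda_{44}=-100,
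$$
$$
\lambda_{i1}=\frac{\lambda_1+\lambda_{32}}2,\qquad \lambda_{i2}=\frac{2\lambda_1+\lambda_{31}+\lambda_{32}}4 .
$$
In each of the planes of the connections, the squared amplitudes obey a Lotka--Volterra system. When the eigenvalues have the required signs, it has bounded trajectories and no interior equilibrium, so the connection exists.

With $\lambda_{15}=100$, $\lambda_{16}=1000$ and $\lambda_{31}=20$ we obtain two examples in the quadratic regime.
$$
\begin{array}{ccc|cccccc}
\lambda_1&\lambda_{12}&\lambda_{32}&\lambda_{42}&h&k&\beta_1&\beta_2&\mu\\ \hline
38&-3&-40&14&8&-0.06&0.09&0.8&1.769\\
8&-100&-10&6.5&9.5&0.07075&0.09&1.915&0.57975
\end{array}
$$
For every generic vector field near the first, \eqref{old} fails but $\cC_{143}$ is e.a.s. For every generic vector field near the second, \eqref{old} holds but the whole network attracts only a null set. Interchanging $\lambda_{15}$ and $\lambda_{16}$ gives the same conclusions for $\cC_{123}$.

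The system \eqref{nf} itself leaves each hyperplane $x_p=0$ invariant. It thus violates (G3a), as well as the corresponding assumption in \cite[Appendix A]{pcl}. This changes the threshold.

\begin{theorem}\label{poly}
Suppose that \eqref{nf} has the network, satisfies (G1), and has $\lambda_{35}>2\lambda_{32}$. Then $\cC$ is f.a.s. if $\beta_1+2\beta_2>1$, and c.u. if $\beta_1+2\beta_2<1$.
\end{theorem}

\proof
Choose the charts equivariant also under the sign changes of the individual $x_p$. The global maps then multiply each small $x_p$ by a factor bounded away from $0$ and $\infty$. Since $h<0$, the first term of \eqref{ypm} always dominates.

On $H$ we have $y_+y_-<0$. The hyperplanes $y_\pm=0$ of $\{v=0\}$ are invariant, so the leading terms preserve the signs of $y_\pm$. The turn therefore ends on the $y_3$-axis. Hence $x_1',x_2',x_3'$ come from $x_3,x_1,x_2$, respectively, and
\begin{equation}\label{lin}
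(Q',R',S')=(S+\beta_2Q,\ \beta_1Q,\ R+\beta_2Q)+O(1).
\end{equation}
At each turn, $Q+R+S$ changes by $(\beta_1+2\beta_2-1)Q+O(1)$. If $\beta_1+2\beta_2<1$, no trajectory can make infinitely many turns close to $\cC$.

Now let $\beta_1+2\beta_2>1$. Direct computation in \eqref{nf} gives $\lambda_{26}=\lambda_{45}$ and
$$2\lambda_{j2}-\lambda_{21}-\lambda_{41}=e_j(1+a)/b .$$
Hence $2\beta_2-\beta_1=2a+(2k-m)b>2a-\theta(1+a)>-1$. Adding the two inequalities gives $\beta_2>0$. The matrix in \eqref{lin} is then non-negative and irreducible, with characteristic polynomial $z^3-\beta_2z^2-\beta_2z-\beta_1$. It has an eigenvalue $z>1$ with a positive eigenvector $p$. If $(Q,R,S)\ge Kp$ componentwise, then $(Q',R',S')\ge(zK-C)p$. So an open set of points arbitrarily near $\cC$ stays near $\cC$ and is attracted to it.
\qed

\medskip
In the family above take $\lambda_1=200$, $\lambda_{12}=-100$, $\lambda_{15}=800$, $\lambda_{16}=1000$, $\lambda_{31}=400$ and $\lambda_{32}=-300$. Then $\mu=0.775$ and $\beta_1+2\beta_2=1.5$. A small change of the coefficients ensures (G1), and then $\cC_{143}$ is f.a.s. although $\mu<1$. So the genericity assumption cannot be removed from Theorem~\ref{main}.

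\section{Conclusion}

For generic vector fields, the eigenvalues decide fragmentary and essential asymptotic stability of the convection network and of its cycles. The correct inequalities, however, depend on which quadratic terms the symmetry allows in the global maps. Trajectories that converge to the network while switching indefinitely between its cycles form a null set.

We have not computed stability indices. For the non-generic system \eqref{nf}, Theorem~\ref{poly} covers only the range $\lambda_{35}>2\lambda_{32}$. Outside that range the reduced dynamics is piecewise linear in three variables, and we leave its stability open.

\appendix
\section{Proof of Proposition~\ref{null}}

Call a trajectory in $\cN_\delta(\Sigma)$ \emph{exceptional} if it has no trapped return. By Lemma~\ref{types}(iv), either none of its returns is simple, or all of them are from some moment on. We treat the two cases separately. The flow preserves null sets, so initial segments of trajectories may be discarded. When a lower bound for a difference involves a quantity such as $U$ or $Q'$, we mean the smaller of its values on the two trajectories.

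Put $\cS^*=\cS\cup\{1\}\cup[0,\tilde h]$, so that $G(\cS^*)\subset{\rm int}\,\cS$. By \eqref{trop} there is $\eta>0$ with the following property: a short turn with $d\le\eta Y$, and with $s$ within $\eta$ of $\cS^*$, has $\sigma'\in\cS$.

\begin{lemma}\label{dich}
Consider a short turn with $\sigma'\notin\cS$ that begins at a simple return or ends at an unbalanced one. Then one of the following holds.
\begin{itemize}
\item[(L)] The ratio $s$ is $\eta$-away from $\cS^*$, we have $P\asymp Q\asymp N'\asymp R'$, and
\begin{equation}\label{L}
N'=P+\beta_2Q+n(\varphi)+\const+\eps,\qquad R'=\beta_1Q+\const+\eps .
\end{equation}
\item[(C)] One of the quantities
\begin{equation}\label{tilde}
\re^{2U}\hat y_\pm=(L_\pm+\eps)\re^{2U-bQ}+F_\pm(\varphi)+\eps
\end{equation}
is $O(\re^{-cU})$, the other has modulus $\asymp1$, and $U\asymp V\asymp T\asymp N'\asymp R'$. If the return has type 2, then $2U-bQ=O(1)$. If not, then $\re^{2U-bQ}=\eps$, and $\varphi$ is $o(1)$-close to a zero of $F_+$ or $F_-$.
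\end{itemize}
\end{lemma}

\proof
If $s$ is $\eta$-away from $\cS^*$, then $\tilde h+c\le s\le C$. The first term of \eqref{ypm} dominates, and (L) follows from Lemma~\ref{turn}.

Otherwise $d>\eta Y$. This requires $\re^{2U-bQ}\le C$, so $Y=2U+O(1)$ and one of the quantities \eqref{tilde} is $O(\re^{-cU})$. If the return has type 2, then $\varphi$ is close to a marked direction, by Lemma~\ref{types}(ii) or (iv). In either case (G3b) gives the last two assertions and shows that the other quantity has modulus $\asymp1$. By \eqref{times}, $t=O(U)$, so $V\asymp U$. Finally, $\sigma'$ is $o(1)$-close to $\sigma_i(V/T)$, while $\sigma_i(0)$, $0$ and $\infty$ lie in ${\rm int}\,\cS$. Hence $V\asymp T\asymp N'\asymp R'$.
\qed

\subsection{Trajectories with no simple return}

\begin{lemma}
These trajectories form a null set.
\end{lemma}

\proof
All returns are unbalanced and have $\sigma\notin\cS$. By Lemma~\ref{types}(ii), every turn is short, $\varphi$ is near a marked direction, and $R-S=O(1)$. Each turn satisfies (L), or satisfies (C) and begins at a return of type 2. So $Q\asymp R\asymp S$ at every return, and these numbers grow at most by a factor $C$ per turn.

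Compare two such trajectories with the same symbols. Put $\bar D=|\Delta Q|+|\Delta R|+|\Delta S|$ and $E=D+\bar D'$. By \eqref{next}, $\Delta T$ and $\Delta t$ are $O(E)$, so every $\Delta\eps$ is $o(E)$. The next return is unbalanced, so $\Delta\psi'=o(\bar D')$. Therefore $\Delta\varphi$ and $\Delta(R-S)$ are $o(E)$.

We claim that $\Delta P$ and $\Delta Q$ are $O(\bar D')+o(E)$. In case (L) this follows by inverting \eqref{L}. In case (C), the logarithm of the small quantity in \eqref{tilde} has difference $O(E)$, by \eqref{times}. The quantity itself therefore has difference $o(E)$, and so $\Delta(2U-bQ)=o(E)$. The other quantity in \eqref{tilde} now gives
$$
\lambda_w\Delta t=2\Delta U+o(E)\qquad\text{or}\qquad \lambda_l\Delta t+e_i\Delta T=2\Delta U+o(E).
$$
By \eqref{next}, $\Delta T$ and $\Delta U+\tau\Delta t$ are $O(\bar D')+o(E)$. Since $\tau>0$, the same holds for $\Delta U$, and the claim follows.

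Suppose that $D\le2\bar D$. We then obtain
\begin{equation}\label{backw}
\bar D\le C\bar D',\qquad \Delta(R-S)=o(\bar D'),\qquad D'\le2\bar D' .
\end{equation}
By induction, \eqref{backw} holds at every turn for two trajectories that start with the same $\zeta$.

Fix the initial $\zeta$, a bound $Q_0$ for the initial $Q$, and the first $n$ symbols. Let $Z_p\subset\R^3$ be the set of values of $(Q,R,S)$ at the $p$-th return. By \eqref{backw}, $Z_p$ is the image of $Z_{p+1}$ under a $C$-Lipschitz map whose component $R-S$ is $o(1)$-Lipschitz. Hence $\ell(Z_p)\le o(1)\,\ell(Z_{p+1})$. Also $\ell(Z_n)\le(C^{n+1}Q_0)^3$, and there are at most $C^n$ choices of symbols. For small $\delta$ the total measure tends to zero as $n\to\infty$. Fubini's theorem completes the proof.
\qed

\subsection{Trajectories all of whose returns are simple}

From now on all trajectories are exceptional and all returns are simple. A balanced return then has $\sigma\notin\cS$. In particular, the turn after a non-critical return satisfies (L). Since type 2 means $s=h+o(1)$, we obtain:
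\begin{equation}\label{away}
\text{at a return not of type 1, $s$ is bounded away from }\cS\cup\{1\}.
\end{equation}

A long turn begins with $\varphi$ near a marked direction that is not an axis. The return has type 1 and not type 2, so $d=O(1)$ and $j=4$. The vector $v$ reaches size one near $\xi_4$ while $y_+$ is still small, which means that $A(s)<0$. Since $s\ge1-o(1)$ and $A(1)\ne0$, we get $A(1)<0$. Thus $\alpha<0$, and
\begin{equation}\label{longc}
\lambda_{16}>\lambda_{15},\qquad k<0,\qquad 2\lambda_{42}>\lambda_{45}.
\end{equation}
A long turn ends at a balanced return. When $A(1)<0$, a balanced return is always followed by a balanced one: otherwise Lemma~\ref{types} and \eqref{trop} would give $N'<0$. After discarding an initial segment, we may therefore assume that every long turn begins with $s=1+o(1)$.

Call a pair of trajectories \emph{$c$-transverse} at a return if
$$
\begin{array}{ll}
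|\Delta R-\Delta S|\ge cD&\text{for a return of type 1,}\\
|\Delta P-s\Delta Q|\ge cD&\text{for any other return.}
\end{array}
$$
Here $s$, and $\sigma$ below, are evaluated on the first trajectory. At a balanced return, transversality follows from
\begin{equation}\label{T}
|\Delta R-\sigma\Delta Q|\ge cD,\qquad \Delta S=\Delta Q+o(D).
\end{equation}
Indeed, for type 1 we have $\sigma=1+o(1)$. Otherwise \eqref{away} gives $\sigma<1-c$, so that $P=R+\eps$ and $s=\sigma+o(1)$.

\begin{lemma}\label{crit}
At a critical return, $R-S=O(1)$ if the type is 1, and $P-hQ=O(1)$ if the type is 2. Moreover, there is $c_1>0$ such that the following holds for any $c_0>0$ and all sufficiently small $\delta$. A pair that is $c_0$-transverse at a critical return is $c_1$-transverse at the next return, and $D=o(D')$. If the next return is not of type 1, then $D'\ge\re^{cQ'}D$.
\end{lemma}

\proof
The first assertion follows from Lemma~\ref{types}(ii), from (C), and from the description of long turns, respectively, in the three cases below.

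\medskip\noindent
\emph{Case 1: the next return is unbalanced.}
The present return has type 1, with $d=O(1)$, and $\sigma'\in\cS$. By Lemma~\ref{turn}, $\Delta N'$, $\Delta R'$ and $\Delta\psi'$ are $O(D)$, and $|\Delta\psi'|\ge cD$. Since $|\tan\psi'|=\re^{Q'-S'}$, the larger of $Q',S'$ has difference at least $c\,\re^{|Q'-S'|}D$. The smaller one has difference $O(D)$.

If the next return has type 1, then $S'$ is the larger, by Lemma~\ref{types}(iv), and we are done. Otherwise, by \eqref{away}, $s'$ is bounded away from $0$, $1$, $\sigma'$ and $\infty$. Up to a factor $1+o(1)$,
$$
s'=\min\{1,\sigma'\}\,S'/Q'\quad\text{if }Q'>S',\qquad
s'=\min\{\sigma',S'/Q'\}\quad\text{if }Q'<S'.
$$
In both situations $|Q'-S'|\ge cQ'$. In the first, $\Delta P'=O(D)$. In the second, $S'<R'$, so $\Delta P'=(1+o(1))\Delta S'$, while $\Delta Q'=O(D)$. The assertions follow.

\medskip\noindent
\emph{Case 2: the turn is short and the next return is balanced.}
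Here $\sigma'\notin\cS$ and $s$ is $o(1)$-close to $\cS^*$, so (C) holds. The small quantity in \eqref{tilde} is near a simple zero of a function of $\varphi$ (type 1) or of $P-hQ$ (type 2). Its remainder involves $\Delta t$ only if it corresponds to $\hat y_l$, and in that case $\Delta t=O(D)$. By transversality its difference is at least $cD$.

Let $\Lambda=|\Delta\ln|\hat y||$ for this component. Then
\begin{equation}\label{Lam}
\Lambda\ge\re^{cQ'}D,\qquad \Delta U=o(\Lambda),\qquad
\Delta\ln|\hat y|=o(\Lambda)\ \text{ for the other component.}
\end{equation}
By \eqref{times}, up to sign and to an error $o(\Lambda)$, the vector $(\Delta V,\Delta T)$ is
$$
\Lambda\,(0,\ 1/e_i)\qquad\text{or}\qquad \frac{\Lambda}{\lambda_w}\,(\tau,\ -\lambda_l/e_i).
$$
Since $V\asymp T$, both directions make an angle at least $c$ with the line through $(V,T)$. The linear map $(V,T)\mapsto(N',R')$ in \eqref{next} is invertible, so $|\Delta R'-\sigma'\Delta N'|\ge c\Lambda$.

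By (G3a) and (G3b), $\psi'$ is bounded away from the axes. Also $\Delta\psi'=o(\Lambda)$. Hence $\Delta Q'$ and $\Delta S'$ equal $\Delta N'+o(\Lambda)$. So $D'\asymp\Lambda$, and \eqref{T} holds at the next return with a constant independent of $c_0$.

\medskip\noindent
\emph{Case 3: the turn is long.}
Let $t_1,t_4,t_5$ be the first flight times near $\xi_1,\xi_4,\xi_5$. We reserve $t$, $T$ and $\hat y_\pm$ for the last part of the turn, where $U=0$ and $V=\tau t$. Since $\sigma'\notin\cS$, again $V\asymp T\asymp Q'$. It suffices to prove \eqref{Lam} with $\Lambda=|\Delta\ln|\hat y_-||$, and to check that the remainders in \eqref{times} and \eqref{next} have differences $o(\Lambda)$. The argument of Case 2 then applies.

\emph{The passage to $\xi_5$.} There is no cancellation at the first visit to $\xi_1$, so $\Delta t_1$ and $\Delta t_4$ are $O(D)$. By symmetry, let the exit from $\xi_4$ be at $x_+=1$. There $|\Delta x_-|\asymp D$, by transversality.

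The coordinates $x_1,y_1,y_+$ at this exit are given by the exponentials of the expressions \eqref{three}, apart from a term in $y_1$ that is quadratic in $v$. That term is $\eps y_+$, because $2U\ge Y>\theta Y$. By (G2) and $s=1+o(1)$, one of the three coordinates, say $\omega$, dominates. The other two are $\eps\omega$, and $\Delta\ln|\omega|=O(D)$.

Let $u_p$ be the eigencoordinate of $\lambda_{5p}$ on arrival at $\xi_5$, so that $|u_3|=\re^{-\lambda_{53}t_5}$. The map along $\kappa_{45}$ commutes with the change of sign of $(x_1,x_-,y_1,y_+)$, and so multiplies this vector by a smooth matrix. By (G3d), $|\Delta u_3|\ge cD$, and hence $D=o(|\Delta t_5|)$. Eliminating $x_-$ gives
\begin{equation}\label{u}
u_4=(p_4+\eps)u_3+(r_4+\eps)\omega,\qquad u_5=(p_5+\eps)u_3+(r_5+\eps)\omega,
\end{equation}
with non-zero constants. Put $g=u_4\re^{\lambda_{54}t_5}$. This is an exit coordinate, so $g=o(1)$. Since $\{y=0\}$ is invariant, the vector $y$ on the second arrival at $\xi_1$ is a smooth matrix times
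$$\big(g,\ u_5\re^{\lambda_{55}t_5},\ \re^{\lambda_{56}t_5}\big).$$
From now on $y_\pm$ denote the values at this arrival, and $\vartheta=y_-/y_+$.

\emph{The ratio $\vartheta$ is small.} If $y_w=y_+$, then
$$
|\hat y_-/\hat y_+|\asymp\re^{-(\lambda_{16}-\lambda_{15})t-e_2T},\qquad
\hat y_-/\hat y_+=\vartheta+\eps,
$$
where the last term is $O(\re^{-(2\tau+\lambda_{16}-\lambda_{15})t})$ and does not involve $T$.

If $y_w=y_-$, then $N'>0$ gives $\lambda_{42}T\le\tau t+O(1)$. The correction in $\hat y_+$ has relative size $O(\re^{\lambda_{45}T-2\tau t})$, so $\hat y_+=(1+\eps)y_+$ by \eqref{longc}. Moreover,
$$
\ln|\hat y_-/\hat y_+|=-\theta e_1t+\lambda_{45}T+O(1)\le k\,\frac{e_1\lambda_{45}}{\lambda_{42}}\,t+O(1).
$$
In both situations $|\hat y_-/\hat y_+|\le\re^{-cQ'}$ and $\vartheta=o(1)$.

\emph{The difference of $\vartheta$ is large.} We find a bounded rescaling $\tilde y_\pm$ of $y_\pm$ such that
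\begin{equation}\label{ty}
|\Delta\tilde y_-|\ge c\,(|\Delta\tilde y_+|+|\Delta t_5|).
\end{equation}

Suppose first that $\lambda_{54}<\lambda_{53}$. The part of $g$ coming from $u_3$ is small, hence so is the other part, and $g$ is a term $\eps$. Let $\lambda=\max\{\lambda_{56},\lambda_{54}-\lambda_{53}\}$ and $\tilde y=\re^{-\lambda t_5}y$. By \eqref{u}, (G1) and (G3d),
$$
\tilde y_\pm=p_\pm+\eps+(r_\pm+\eps)\chi,\qquad \chi=\omega\,\re^{(\lambda_{54}-\lambda)t_5},
$$
with $p_\pm r_\pm\ne0$ and $\lambda\ne\lambda_{54}$. Since $\vartheta=o(1)$, the number $\chi$ is close to $-p_-/r_-$. So $|\Delta\chi|\asymp|\Delta t_5|$, which gives \eqref{ty}.

Suppose next that $\lambda_{54}>\lambda_{53}$. Then $u_4/u_3=\pm g\,\re^{-(\lambda_{54}-\lambda_{53})t_5}$ is $o(1)$, and its difference is $o(|\Delta g|+|\Delta t_5|)$. By \eqref{u}, $\omega/u_3$ is close to $-p_4/r_4$, so the same difference is $\asymp|\Delta t_5|$. Hence $\Delta t_5=o(|\Delta g|)$. By (G3d), $|\Delta y_\pm|\asymp|\Delta g|$, and \eqref{ty} holds with $\tilde y=y$.

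In the identity $\Delta\tilde y_-=\tilde y_+\Delta\vartheta+\vartheta\Delta\tilde y_+$, we may evaluate $\tilde y_+$ on the trajectory where its modulus is smaller, and $\vartheta$ on the other. With \eqref{ty} this gives $|\Delta\vartheta|\min|\tilde y_+|\ge c|\Delta\tilde y_-|$. Consequently
$$
|\Delta t_5|+|\Delta\ln|y_+||\le C|\Delta\vartheta| .
$$
Also $D$, and the differences of all coordinates at the second arrival at $\xi_1$, are $o(|\Delta\vartheta|)$.

If $y_w=y_+$, then $\Delta t=O(|\Delta\vartheta|)$, so $\hat y_-/\hat y_+$ has difference $(1+o(1))\Delta\vartheta$. If $y_w=y_-$, then $\ln|\hat y_-/\hat y_+|=\ln|\vartheta|+\eps$. Since $|\hat y_-/\hat y_+|\le\re^{-cQ'}$, in both situations $\Lambda\ge\re^{cQ'}|\Delta\vartheta|$ and $\Delta\ln|\hat y_+|=o(\Lambda)$. This proves \eqref{Lam} and the claim about the remainders.
\qed

\begin{lemma}\label{run}
A run of consecutive non-critical returns has length at most $C\ln Q$, where $Q$ is taken at its first return. Suppose that a pair is $c_1$-transverse at that return. Then it is $c_2$-transverse throughout the run and at the critical return that follows, and $D'\ge cD$ at each of these turns. The constants do not depend on the length of the run.
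\end{lemma}

\proof
Each turn satisfies (L) and ends at a balanced return, with $Q'$ and $S'$ equal to $N'+\const+\eps$. Within the run, \eqref{away} gives $s'=G(s)+o(1)<1$.

If $G$ has the repelling point $s_*$, fix a small neighbourhood of it. Orbits starting outside this neighbourhood enter ${\rm int}\,\cS$ in a bounded number of steps, by Lemma~\ref{orbits} and compactness. So the run consists of an initial stretch near $s_*$, possibly empty, followed by a bounded number of returns. Near $s_*$ we have $\beta_2<0$. Since $s<1$ after the first return, $Q$ decreases geometrically there. This bounds the length.

Put $W=\Delta P-s\Delta Q$ and $W'=\Delta R'-\sigma'\Delta Q'$. By \eqref{L},
$$
W'=-G(s)W+o(D),\qquad \Delta Q'=A(s)\Delta Q+W+o(D),
$$
and $D'\asymp|W'|+|\Delta Q'|$. Each turn thus preserves transversality up to a bounded factor, by \eqref{T}. In the initial stretch the ratio $|\Delta Q|/|W|$ stays bounded, because $0<A(s_*)<G(s_*)$.
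\qed

\medskip\noindent
\emph{End of the proof of Proposition~\ref{null}.}
By Lemma~\ref{run}, each of the remaining trajectories has infinitely many critical returns. We may let it start at one. If this return has type 1, foliate $H$ by the lines along which only $R$ varies. If it has type 2, use the lines along which only $Q$ varies. Two points on such a line are $c_0$-transverse, for a fixed $c_0\le\min\{c_1,c_2\}$.

Let $K$ be twice the number of symbols. In Lemma~\ref{crit} the gain $\re^{cQ'}$ exceeds any fixed power of $Q'$, while the following run has length at most $C\ln Q'$. So for small $\delta$, a pair with the same symbols remains $c_0$-transverse at all critical returns. Between consecutive critical returns that are $p$ turns apart, $D$ is multiplied by at least $K^p$.

At a critical return, transversality and the first assertion of Lemma~\ref{crit} give $D\le C$. Hence the exceptional points of a line whose symbols agree up to a critical $n$-th return form a set of diameter at most $CK^{-n}$. For every $n_0$, the exceptional points of the line are therefore covered by sets whose diameters add up to at most
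$$
\sum_{n\ge n_0}C\,(K/2)^{n+1}K^{-n}.
$$
This tends to zero as $n_0\to\infty$. By Fubini's theorem the exceptional set is null.
\qed

\end{document}
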